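\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Convex polyhedra with congruent isosceles faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Convex polyhedra with more than $60$ congruent isosceles triangular faces fall into $5$ combinatorial classes: bipyramids, gyroelongated bipyramids, bipyramids with one split apex, bipyramids with two split apexes, and gyroelongated biarc hulls. We add three infinite families to the four known ones. We also prove that, up to an error $o(f)$, these seven families account for all parameters that can occur with $f$ faces.
\end{abstract}

\section{Introduction}

Problem B22 of Croft, Falconer and Guy \cite{cfg} asks how many congruent triangles can bound a convex polyhedron, and how they can be arranged. Georgiou \cite{ge} recently found the least number of faces for every triangle and settled the problem for directly congruent scalene triangles. The arrangements of isosceles triangles have remained unknown. Besides bipyramids, there are the gyroelongated bipyramids found by Goldberg in 1936, and their twisted versions (see \cite{ep}). Malkevitch \cite{ma} knew three infinite families and asked whether there are others. Eppstein \cite{ep} raised the count to four: the three just named and the biarc hulls. He also proved that many faces force a sharp apex angle, and that the graphs have bounded diameter and bounded domination number. We determine the combinatorial structure of all but finitely many types of these polyhedra, and find that three families were missing.

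In this paper an \emph{isosceles monohedron} is a convex polyhedron whose $f$ faces are congruent isosceles triangles, no two of them coplanar. The \emph{legs} have length $1$, the apex angle is $\alpha$, the base angles are $\beta=\frac{\pi-\alpha}{2}$, and the \emph{base} has length $b=2\sin\frac\alpha2$. Equilateral faces give $f\le20$, so we assume $\alpha\ne\frac\pi3$.

The statement needs two kinds of triangulations. To \emph{split} an apex of a bipyramid at two equatorial vertices $u,v$, replace it by an edge $pp'$. Join $p$ to the vertices of one closed equatorial arc from $u$ to $v$, and $p'$ to those of the other. We write $S(m_1,m_2)$ for the result if the arcs have $m_1,m_2$ edges. If both apexes are split, at alternating pairs of vertices, we write $S(m_1,m_2,m_3,m_4)$, listing the four arcs in cyclic order.

Next let $n,n'\ge0$ and $n+n'<\min(k,l)$. From the rectangle $[0,k]\times[0,l]$ remove the \emph{staircase of size $n$} at $(0,0)$, formed by the squares $[i,i+1]\times[j,j+1]$ with $i+j<n$. Remove also the staircase of size $n'$ at $(k,l)$. Take two paths $x_0\cdots x_k$ and $y_0\cdots y_l$, and join $x_i$ to $y_j$ whenever $(i,j)$ is on the boundary of the remaining polygon. Every unit step of this boundary gives a triangle. We call the triangulation the \emph{gyroelongated biarc hull} $H(k,l;n,n')$.

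\begin{theorem*}
An isosceles monohedron with $f>60$ has $\alpha<\frac\pi3$. Every isosceles monohedron with $\alpha<\frac\pi3$ belongs combinatorially to one of five classes:
\begin{enumerate}
\item bipyramids;
\item gyroelongated bipyramids, that is, antiprisms capped by two pyramids;
\item bipyramids with one split apex;
\item bipyramids with both apexes split, at four distinct equatorial vertices;
\item gyroelongated biarc hulls $H(k,l;n,n')$.
\end{enumerate}
The following types are all realized by isosceles monohedra:
\begin{itemize}
\item $S(m,m)$ and $S(m,m',m,m')$, for any $m,m'\ge2$;
\item $H(k,k;n,n)$, for any $n\ge1$ and $k\ge2n+2$.
\end{itemize}
Conversely, let $f\to\infty$. In classes $3$ and $4$, the numbers of edges in the two arcs of each split differ by $o(f)$. In class $5$, either $n=n'=0$, or both $k-l$ and $n-n'$ are $o(f)$.
\end{theorem*}

The pentakis dodecahedron shows that $60$ cannot be lowered. The four families in \cite{ep} are classes $1$ and $2$, the biarc hulls $H(k,l;0,0)$ with $k,l\ge2$, and the twisted gyroelongated bipyramids $H(2n+1,2n+1;n,n)$. The three families in the theorem differ from these in having vertices of both types $\beta^4$ and $\alpha\beta^4$. The last of them interpolates between biarc hulls and twisted gyroelongated bipyramids.

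If the faces of a convex polyhedron are directly congruent scalene triangles, the three angles follow each other cyclically around every vertex. Then all degrees are $3$, and $f=4$. So the theorem covers every convex polyhedron with more than $60$ directly congruent triangular faces.

We do not decide the realizability of each individual unsymmetric choice of parameters. Nor do we list the finitely many types with $\alpha>\frac\pi3$, or treat scalene faces with reflections allowed.

\subsubsection*{Outline of the Paper}

The classification starts from the parity of angles at a vertex and a global count of each angle against Euler's formula. We take these techniques and the vertex notation from the study of spherical tilings, see Liao, Qian, Wang and Xu \cite[Section 2]{lqwx}. In our setting the angle sums are inequalities, and convexity in space supplies the remaining constraints.

Section \ref{basic} shows that the bases form paths and cycles arranged in layers. Section \ref{cycle} treats the polyhedra having a cycle of bases, and Section \ref{nocycle} those without one. Each of these two sections finds the combinatorial types, constructs the new polyhedra, and then restricts the parameters.

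\section{Basic Facts}\label{basic}

\subsection*{Vertex}

A base has an angle $\beta$ on both sides at each of its endpoints. So a vertex lying on $d$ bases has type $\alpha^a\beta^{2d}$, meaning $a$ apex angles and $2d$ base angles. By Euler's formula there are $\frac f2+2$ vertices. Summing over them, we have $\sum a=\sum d=f$, and hence
\begin{equation}\label{count}
\sum(2-a)=\sum(2-d)=4.
\end{equation}
Convexity gives
\begin{equation}\label{sum}
a\alpha+d(\pi-\alpha)<2\pi.
\end{equation}
The \emph{link} of a vertex is the convex spherical polygon of directions pointing from it into the polyhedron. Its sides are the face angles, and its angles are the dihedral angles.

\subsection*{Angle}

\begin{lemma}\label{sixty}
If $\alpha>\frac\pi3$, then $f\le60$.
\end{lemma}

\begin{proof}
First let $\alpha\le\frac{2\pi}3$, and put $\theta=\min(\alpha,\pi-\alpha)\in[\frac\pi3,\frac\pi2]$. Then \eqref{sum} reads $s\theta+t(\pi-\theta)<2\pi$, where $(s,t)$ is $(a,d)$ at all vertices or $(d,a)$ at all vertices. This forces $t\le3$. For $t=0,1,2,3$ it gives $s\le5,3,1,0$ respectively. So $3s+5t\le15$ at every vertex. Summing gives $8f\le15(\frac f2+2)$, or $f\le60$.

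Now let $\alpha>\frac{2\pi}3$. Then $a\le2$, and by \eqref{count} at most four vertices have $a<2$. By \eqref{sum}, any other vertex $v$ is $\alpha^2\beta^2$. Let $vw$ be the leg between its two apex angles. The vertex $w$ lies on two bases, so it has $a<2$.

Let $\mu$ be the dihedral angle at $vw$. In the link of $v$, the diagonal opposite to $\mu$ is shorter than $2\beta=\pi-\alpha$. Thus
\[
\cos^2\alpha+\sin^2\alpha\cos\mu>|\cos\alpha|,
\]
and $\mu$ is acute. The exterior angles of a link sum to less than $2\pi$, so $w$ lies on at most three such legs. There are therefore at most $4+12$ vertices, and $f\le28$.
\end{proof}

From now on, except in the two constructions, we assume $\alpha<\frac\pi3$.

\begin{lemma}\label{types}
Every vertex is a \emph{pole} $\alpha^a$ with $a\alpha<2\pi$, an \emph{end} $\alpha^a\beta^2$ with $(a-1)\alpha<\pi$, or a \emph{joint} $\beta^4$ or $\alpha\beta^4$. Moreover $f<\frac{8\pi}\alpha+4$. In particular $b=O(1/f)$.
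\end{lemma}

\begin{proof}
The list follows from \eqref{sum}. By \eqref{count}, twice the number of poles plus the number of ends is $4$. Hence $f=\sum a<(\frac f2+2)+\frac{4\pi}\alpha$.
\end{proof}

\subsection*{Edge}

The \emph{base graph} consists of all vertices and all bases. Its components are poles, paths and cycles. The two bases at a joint divide the faces around it into two sides. We call a side \emph{free} if it contains no apex angle at the joint.

\begin{lemma}\label{free}
Every joint has a free side. The two faces on a free side have the same apex, and this apex is not a joint.
\end{lemma}

\begin{proof}
A joint has at most one apex angle. The two faces on a free side share a leg, whose other endpoint is the apex of both and so has $a\ge2$.
\end{proof}

\begin{lemma}[Layer Lemma]\label{layer}
The components of the base graph can be ordered $C_0,\dots,C_r$, with $r\ge1$, so that $C_0,C_r$ are poles or paths and the others are cycles. The faces between $C_i$ and $C_{i+1}$ form a closed belt, glued along legs. Each of these faces has its base in one of the two components and its apex in the other.
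\end{lemma}

\begin{proof}
Join the midpoints of the two legs of every face. The segments form disjoint simple closed curves, one for each belt. They cut the surface into regions, each a regular neighborhood of one component of the base graph. The region is a disc for a pole or path, and an annulus for a cycle. On a sphere, the adjacency graph of the regions is a tree. Discs have degree $1$ in it and annuli have degree $2$, so the tree is a path.
\end{proof}

\subsection*{Basic Techniques}

Let $xx'$ be a base with midpoint $z$ and dihedral angle $\theta$. Let $s$ and $t$ be the apexes on its left and right, seen from outside. The \emph{span} of the base is
\begin{equation}\label{span}
D=|st|=2\cos\tfrac\alpha2\sin\tfrac\theta2.
\end{equation}
The base is perpendicular to the two altitudes. Since $\theta<\pi$,
\begin{equation}\label{dir}
x'-x\ \text{ is a positive multiple of }\ (t-z)\times(s-z).
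\end{equation}

A \emph{spindle} is a run of consecutive bases with the same two apexes $s,t$. Its vertices lie on the circle with axis $st$ and radius $\sqrt{1-D^2/4}$ in which the unit spheres about $s,t$ meet. By \eqref{dir} they advance in one direction. They go around at most once, because the bases are sides of a plane section of the polyhedron.

The two bases at a joint $\beta^4$ have equal spans. At $\alpha\beta^4$ the spans are nearly equal.

\begin{lemma}[Span Lemma]\label{spanlemma}
The spans $D_-,D_+$ of the two bases at a joint $\alpha\beta^4$ satisfy
\[
|D_+^2-D_-^2|<b^2,\qquad \max(D_-^2,D_+^2)>2-\tfrac12b^2.
\]
\end{lemma}

\begin{proof}
Let the joint $v$ have neighbors $v_-,t_-,t_+,v_+,s$ in cyclic order, where $vv_\pm$ are the bases. Then $D_\pm=|st_\pm|$. Put $w=v+t_+-t_-$. This is the position of $v_+$ after the face $vt_+v_+$ is unfolded about $vt_+$ into the plane of $vt_-t_+$. The vertex $s$ lies inside the dihedral angle at $vt_+$, so unfolding moves $v_+$ away from $s$. Thus $|sw|>|sv_+|=|sv|$, and
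\[
D_+^2-D_-^2=2(v-s)\cdot(t_+-t_-)=|sw|^2-|sv|^2-b^2>-b^2.
\]
Exchanging the signs gives the first inequality.

Denote the vertices of the link of $v$ by capital letters. The great circles $V_-V_+$, $V_-T_-$, $V_+T_+$ bound a triangle $V_-V_+Z$ containing the convex quadrilateral $V_-T_-T_+V_+$. By the triangle inequality, $V_-Z+V_+Z>2\beta+\alpha=\pi$. Two sides of a spherical triangle sum to more than $\pi$ exactly when the opposite angles do. So the dihedral angles at $vv_-$ and $vv_+$ sum to more than $\pi$. One of them is obtuse, and \eqref{span} gives the second inequality.
\end{proof}

\begin{lemma}\label{turn}
The sum of the exterior dihedral angles at all legs is bounded by an absolute constant. So is the total turning of every path in the base graph.
\end{lemma}

\begin{proof}
By Lemmas \ref{types} and \ref{free}, every vertex is equal or adjacent to one of at most four poles and ends. The edges have length at most $1$, so the diameter of the polyhedron is bounded. The sum over all edges of length times exterior dihedral angle is $4\pi$ times the mean width. This proves the first statement.

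Unfolding the two faces on a free side of a joint shows that the path turns there by at most $\alpha$ plus the exterior angle at their common leg. The second statement follows, since $f\alpha$ is bounded.
\end{proof}

\section{Base Graph with a Cycle}\label{cycle}

\begin{proposition}\label{withcycle}
If the base graph has a cycle, then the polyhedron belongs to one of the classes $1$--$4$.
\end{proposition}

\begin{proof}
We have $r\ge2$ in Lemma \ref{layer}.

Suppose $r\ge3$, so that $C_1,C_2$ are cycles. By Lemma \ref{free}, no vertex of $C_1$ is free on the side of $C_2$. So each has exactly one apex angle on that side and none on the other. Hence $C_0$ has no base and is a pole. In the same way each vertex of $C_2$ has its apex angle on the side of $C_1$, and $C_3$ is a pole. Thus $r=3$, the middle belt is that of an antiprism, and we have class $2$.

Suppose $r=2$. By Lemma \ref{free}, $C_0$ has no joint. So it is a pole or a single base $pp'$. In the latter case, the two faces on $pp'$ have distinct apexes $u,v$ on $C_1$. The other faces of the belt join one arc from $u$ to $v$ to $p$, and the other arc to $p'$. This is a split apex. The same applies to $C_2$. Two splits have no equatorial vertex in common, since a joint has at most one apex angle.
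\end{proof}

\subsection*{Geometric realization of $S(m,m)$ and $S(m,m',m,m')$}

\begin{proposition}\label{splitexist}
Let $m,m'\ge2$. For every sufficiently small $b$, the types $S(m,m)$ and $S(m,m',m,m')$ are realized by isosceles monohedra with base $b$.
\end{proposition}

\begin{proof}
We begin with two splits, and first describe the limit of the equator as $b\to0$. Let $(X,Y)$ lie in the box $B=[\frac34,m+1]\times[\frac34,m'+1]$. In the horizontal plane put
\[
Z=\sqrt{X^2+Y^2}>1,\quad e=\tfrac1Z(Y,X),\quad g=\tfrac1Z(-Y,X),\quad u=\tfrac12(-X,Y),\quad w=\tfrac12(X,Y).
\]
The points $\pm u,\pm w$ are the corners of a rectangle, and $e\perp u$, $g\perp w$. Over the side from $u$ to $w$, draw the outer circular arc with center $\frac14(e+g)$. Over the side from $w$ to $-u$, draw the one with center $\frac14(e-g)$. Add the negatives of both arcs. Their radii $R,R'$ and angles $2\gamma,2\gamma'$ satisfy
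\[
X=2R\sin\gamma,\quad Y=2R'\sin\gamma',\quad \cot\gamma=\tfrac YX-\tfrac1Z,\quad \cot\gamma'=\tfrac XY-\tfrac1Z.
\]
In particular $\gamma,\gamma'<\frac{3\pi}4$. The centers have norm less than $\frac12<|u|=|w|$. The origin is inside all four circles, because its power with respect to each is $\frac{XY}{2Z}-\frac{Z^2}4<0$.

Now take the points in space
\[
p_\pm=(\pm\tfrac b2e,\,h),\quad q_\pm=(\pm\tfrac b2g,\,-h),\qquad h^2=1-b^2\Bigl(\frac{Z^2+1}4-\frac{XY}{2Z}\Bigr).
\]
The unit spheres about $p_\pm$ meet those about $q_\pm$ in four circles, with centers $\frac b4(\pm e\pm g)$ and radii $bR,bR'$. After dilation by $1/b$ they tend to the four plane circles, uniformly on $B$.

The plane circle with center $\frac14(e+g)$ crosses the line $e\cdot x=0$ transversally at $u$. So the circle of $p_+,q_+$ crosses the bisector plane of $p_+p_-$ at a point $bu+o(b)$, which also lies on the circle of $p_-,q_+$. The other corners are treated alike. We obtain a closed curve of four arcs, symmetric under the half-turn about the vertical axis. Its angles $2\gamma_b,2\gamma_b'$ are continuous on $B$ and tend uniformly to $2\gamma,2\gamma'$. Therefore
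\[
\Phi_b(X,Y)=\Bigl(\frac{X}{2R\sin(\gamma_b/m)},\frac{Y}{2R'\sin(\gamma'_b/m')}\Bigr)\longrightarrow\Bigl(\frac{\sin\gamma}{\sin(\gamma/m)},\frac{\sin\gamma'}{\sin(\gamma'/m')}\Bigr)
\]
uniformly. We have
\[
\frac34<2\cos\frac{3\pi}8<2\cos\frac\gamma2\le\frac{\sin\gamma}{\sin(\gamma/m)}\le m,
\]
and similarly for $\gamma',m'$. So for small $b$ the map $\Phi_b$ sends $B$ into itself, and it has a fixed point by Brouwer's theorem. At a fixed point, the arcs divide into $m,m',m,m'$ chords of length $b$. Hence all triangles of $S(m,m',m,m')$ have sides $1,1,b$.

It remains to show that they are the faces of their convex hull. Suppose this fails for a sequence $b\to0$. We may assume that the fixed points converge. After horizontal stretching by $1/b$, the vertices tend to $P_\pm=(\pm\frac12e,1)$, $Q_\pm=(\pm\frac12g,-1)$, and the vertices of a plane polygon $E$ with unit sides inscribed in the four arcs. Being the faces of a simplicial convex polyhedron is an open and affinely invariant condition. So it suffices to verify it in the limit.

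The arcs lie in the four sectors cut out by the diagonals of the rectangle. Thus $E$ is simple, and its angles at inner vertices of the arcs are less than $\pi$. Let $L$ be the line through $u$ parallel to $e$. The two circles meeting at $u$ cut chords of lengths $\frac12(1\pm e\cdot g)<1$ from $L$, and their centers are on the same side of $L$ as the origin. The two neighbors of $u$ in $E$ are at distance $1$ from $u$, so they lie strictly on that side too. The other corners behave in the same way. Hence $E$ is strictly convex. Its supporting lines parallel to $e$ touch it only at $\pm u$, and those parallel to $g$ only at $\pm w$.

It follows that the convex hulls of $E\cup\{P_\pm\}$ and $E\cup\{Q_\pm\}$ have exactly the required triangles as their faces other than $E$. Consider a side of $E$ with apexes $P,Q$. The midpoint of $PQ$ is the center of its arc. This center is strictly on the inner side of it, because $2\gamma/m$ and $2\gamma'/m'$ are less than $\pi$. So all dihedral angles along $E$ are less than $\pi$, and the union of the two hulls is convex with the required faces.

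For $S(m,m)$, fix a unit vector $e$ and take $g=0$, so that $q_+=q_-$. Let $u\perp e$ have length $\frac X2$, with $X\in[\frac34,m+1]$. Use the two major arcs from $u$ to $-u$ with centers $\pm\frac14e$, and put $h^2=1-b^2(\frac{X^2}4+\frac18)$. Now $\cot\gamma=-\frac1{2X}>-1$, and the chords on $L$ have length $\frac12$. The same argument applies, with only the first coordinate of $\Phi_b$.
\end{proof}

\subsection*{The parameters for large $f$}

\begin{proposition}\label{splitlarge}
In classes $3$ and $4$, the numbers of edges in the two arcs of a split differ by $o(f)$.
\end{proposition}

\begin{proof}
Take a sequence with $f\to\infty$, passing to subsequences when needed. Let $pp'$ be split at $u,v$, and let $q$ be the apex on the free side of $u$.

The equator has at least $\frac f2-2$ bases and consists of at most four spindles. So the largest radius $\rho$ of a spindle satisfies $b=o(\rho)$. By Span Lemma, all the radii are $\rho(1+o(1))$ and all the spans exceed $1$. The apexes of the spindles are within $b$ of $p$ and $q$. Dilate by $1/\rho$ about the midpoint of $pq$. Then all the circles tend to one unit circle, whose axis is the limit of the line $pq$.

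By \eqref{dir}, every equatorial base advances about $pq$ by the angle $(1+o(1))b/\rho$, always in the same direction. The equator separates $p$ from $q$ on the surface, so it winds once. It is therefore enough to show that the limits of $u,v$ are antipodal.

Both $u,v$ lie in the bisector plane of $pp'$. Span Lemma at $u$ says that $q$ is within $\frac b2$ of this plane, and so is $p$. The limit plane thus contains the axis, and the limits of $u,v$ are antipodal or equal. If they are equal, then the span $|uv|$ of $pp'$ is $o(\rho)$. By \eqref{span}, so is the dihedral angle at $pp'$. The whole polyhedron then lies within $o(\rho)$ of one plane. The limit of that plane contains both the unit circle and its axis, which is impossible.
\end{proof}

\section{Base Graph without Cycles}\label{nocycle}

\begin{proposition}\label{without}
If the base graph has no cycle, then the polyhedron has type $H(k,l;n,n')$.
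\end{proposition}

\begin{proof}
We have $r=1$. If one component were a pole, it would be the apex of both faces on any base. So the components are paths $x_0\cdots x_k$ and $y_0\cdots y_l$.

Go around the single belt and record each leg $x_iy_j$ as the point $(i,j)$. Consecutive points differ by a unit step. The index $i$ runs monotonically from $0$ to $k$ and back, and $j$ runs from $0$ to $l$ and back. No point is repeated, since two edges cannot have the same endpoints. We get a simple lattice polygon in $[0,k]\times[0,l]$ that meets each side of the rectangle in one segment of positive length.

A vertical step with first coordinate $i$ is a face with apex $x_i$. Thus every inner vertical grid line carries at most one step, and the same holds for inner horizontal lines. Between two consecutive sides of the rectangle, the polygon either passes through the corner or runs monotonically along inner lines. In the latter case, horizontal and vertical steps alternate, and the first and last steps are perpendicular to the respective sides. So it cuts off a staircase of some size $n$, using the $n$ inner lines of each direction nearest to the corner.

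Staircases at adjacent corners would both use the line next to their common side. After reversing a path if necessary, only the corners $(0,0)$ and $(k,l)$ are cut off, with sizes $n,n'\ge0$. They use different lines, so $n+n'<\min(k,l)$.
\end{proof}

We write $p=x_0$, $p'=x_k$, $q=y_0$, $q'=y_l$. Then $pq'$ and $p'q$ are legs. The part $x_n\cdots x_{k-n'}$ is a spindle with apexes $q,q'$, and $y_n\cdots y_{l-n'}$ is a spindle with apexes $p,p'$. The first staircase is a strip of triangles between $x_0\cdots x_n$ and $y_n\cdots y_0$. These two paths are joined to $q'$ and $p'$ respectively.

\subsection*{Geometric realization of $H(k,k;n,n)$}

We use a theorem of van Heijenoort \cite{vh}: a complete, connected, locally convex immersed surface in $\mathbb R^3$ with a point of strict convexity is embedded as the boundary of a convex body. So a triangulated sphere mapped into space is the boundary of a convex polyhedron, with the triangles as faces, if the link of every vertex is a convex polygon with all angles less than $\pi$.

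\begin{proposition}\label{hullexist}
For $n\ge1$ and $k\ge2n+2$, the type $H(k,k;n,n)$ is realized by an isosceles monohedron.
\end{proposition}

\begin{proof}
We start from a piece of Goldberg's capped antiprism, without requiring it to close up. For $0<\varphi<\frac\pi{2n+1}$ put
\[
\Omega=(2n+1)\varphi,\qquad \sigma=\sin^2\tfrac\Omega2,\qquad K=\sqrt{2\sigma+2\cos\varphi-1},
\]
\[
\rho=(1+\sigma^2/K^2)^{-1/2},\qquad c=\rho\sigma/K,\qquad t=\rho K.
\]
Since $\cos\varphi>\frac12$, we have $K^2>2\sigma$, and hence
\begin{equation}\label{slope}
0<c<\tfrac t2<t\cos\varphi.
\end{equation}
Let $q'=(0,0,0)$ and $p'=(0,0,c+t)$. Let $z_i$ have horizontal position $(\rho\cos i\varphi,\rho\sin i\varphi)$, and height $c$ for even $i$, $t$ for odd $i$. From $\rho^2+c^2=1$ and $ct=\rho^2\sigma$ we get
\[
|q'z_{2i}|=|p'z_{2i+1}|=|z_iz_{i+1}|=1,\qquad |z_iz_{i+2}|=b=2\rho\sin\varphi.
\]

Set $p=z_0$ and $q=z_{2n+1}$. Then $|pq|^2=(t-c)^2+4\rho^2\sigma=(t+c)^2$. So the tetrahedron $\Delta=pp'qq'$ has equal opposite edges, and its three double transpositions are realized by half-turns. Let $\iota$ exchange $p\leftrightarrow p'$, $q\leftrightarrow q'$. Let $\tau$ exchange $p\leftrightarrow q$, $p'\leftrightarrow q'$, so that $\tau z_i=z_{2n+1-i}$.

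\subsubsection*{Closing the surface}

Let $\theta$ be the dihedral angle of $\Delta$ at $qq'$, which equals that at $pp'$. The points $z_{2n},z_{2n+2}$ are at distance $1$ from both $q,q'$, and are mirror images in the plane $p'q'q$. Let $\delta$ be the angle between them about $qq'$.

As $\varphi\to0$, the tetrahedron tends to a square with diagonal $qq'$, so $\theta\to\pi$ and $\delta\to0$. As $\Omega\to\pi$, it tends to a rectangle with side $qq'$, so $\theta\to0$ while $\delta\ge b$ stays away from $0$. With $j=k-2n\ge2$, we can therefore choose $\varphi$ so that
\[
\theta=(j-1)\delta.
\]

Measure the angle $\psi$ about $qq'$ so that $z_{2n},z_{2n+2}$ have $\psi=-\frac\delta2,\frac\delta2$. By \eqref{slope}, their midpoint and $p'$ are on opposite sides of the line $qq'$. So $p'$ has $\psi=\pi$. The points $p$ and $z_{2n}$ are on the same side of the plane $p'q'q$, so $p$ has $\psi=\pi+\theta$. Thus $\iota$ acts by $\psi\mapsto\theta-\psi$.

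Define $x_i=z_{2i}$ and $x_{k-i}=\iota x_i$ for $0\le i\le n$. For $0\le i\le j$, let $x_{n+i}$ be the point at distance $1$ from $q,q'$ with $\psi=(i-\frac12)\delta$. The definitions agree at $x_n$ and $x_{k-n}$, and $x_{n+1}=z_{2n+2}$. Finally put $y_i=\tau x_i$. All triangles of $H(k,k;n,n)$ now have sides $1,1,b$, and the configuration is invariant under $\iota,\tau$.

\subsubsection*{The links of the joints}

An inner vertex of a spindle has the link of an equatorial vertex of a bipyramid, which is strictly convex since $\delta<\pi$. Every other joint has a link congruent to that of $z_0$ with the neighbors $z_{-2},z_{-1},z_1,z_2,q'$. By mirror symmetry, we need only check three of its five face planes.

Project along $z_0z_2$. Then $q',z_0,z_1$ become $(0,0)$, $(\rho\cos\varphi,c)$, $(\rho,t)$. This broken line turns left by \eqref{slope}. The points $z_{-2},z_{-1}$ become $(\rho\cos3\varphi,c)$, $(\rho\cos2\varphi,t)$, strictly to the left of both its lines. So each of the planes $q'z_0z_2$ and $z_0z_1z_2$ has the other neighbors strictly on one side.

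Project along $z_{-1}z_1$. The plane $z_{-1}z_0z_1$ becomes the line through $(\rho,c)$ and $(\rho\cos\varphi,t)$. The other neighbors become $(\rho\cos2\varphi,c)$ and $(0,0)$, strictly to its left. So the link is strictly convex.

\subsubsection*{The links of the ends}

By symmetry it suffices to treat $p$, whose neighbors are $x_1,y_n,y_{n+1},\dots,y_k=q'$. Denote directions from $p$ by capital letters. Let $M,M'$ be the directions to the midpoints of $y_ny_{n+1}$ and $y_{k-n-1}y_{k-n}$.

By \eqref{slope}, $P'$ lies inside the arc $Q'M$. The points $y_k,\dots,y_{k-n-1}$ are the images of $z_{2n+1},\dots,z_{-1}$ under $\iota$. So they advance about $pq$ in steps of $2\varphi$, and $M'$ lies on the half great circle from $Q$ through $P'$. By the choice of $\theta$, the directions $M'$ and $Q$ are on opposite sides of the line $pp'$. Hence $P'$ lies inside the arc $QM'$.

Consider three convex spherical polygons.
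\begin{enumerate}
\item The polygon $Q'X_1Y_nM$ is one mirror half of the pentagonal link of $z_0$ studied above. It lies on the same side of the great circle $P'Q'$ as $Q$. Its angle is right at $M$ and acute at $Q'$.
\item The polygon $P'MY_{n+1}\cdots Y_{k-n-1}M'$ is a sector of a regular polygonal line with center $P'$. It has right angles at $M,M'$. Its angle $\theta$ at $P'$ is vertically opposite to the angle of the triangle $P'QQ'$.
\item The polygon $QM'Y_{k-n}\cdots Y_k$ is a sector of a regular polygonal line with center $Q$. It has the angle $\Omega<\pi$ at $Q$, a right angle at $M'$, and an acute angle at $Y_k=Q'$. We cut off the triangle $QP'Q'$ and keep the rest.
\end{enumerate}
The two sectors are convex because their circumradii, with cosines $\frac12|pp'|$ and $c$, are less than $\frac\pi2$.

The three polygons fill complementary angles $\pi$, $\theta$, $\pi-\theta$ around $P'$. Their union is therefore a simple polygon, with boundary $X_1Y_n\cdots Y_k$. The right angles add to $\pi$ at $M$ and $M'$, and two acute angles add at $Q'$. So the angles at all its vertices are less than $\pi$, and it is convex. Van Heijenoort's theorem finishes the proof.
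\end{proof}

\subsection*{The parameters for large $f$}

\begin{proposition}\label{hulllarge}
For isosceles monohedra of type $H(k,l;n,n')$ with $n+n'\ge1$, both $k-l$ and $n-n'$ are $o(f)$.
\end{proposition}

\begin{proof}
Take a sequence with $f\to\infty$. We may assume $n\ge n'$. After passing to a subsequence, the polyhedra and the points $p,p',q,q'$ converge, and
\[
kb\to\kappa,\qquad lb\to\lambda,\qquad nb\to\nu,\qquad n'b\to\nu'.
\]
By Lemma \ref{turn}, we may also assume that the two paths converge to unit speed curves $x(s)$ on $[0,\kappa]$ and $y(s)$ on $[0,\lambda]$.

Both paths contain a joint $\alpha\beta^4$, and $fb^2\to0$. By Span Lemma, the spans along the two paths converge uniformly to constants
\[
D=|qq'|\ge\sqrt2,\qquad D'=|pp'|\ge\sqrt2.
\]
In particular $\kappa,\lambda\ge\sqrt2$, so it suffices to prove $\kappa=\lambda$ and $\nu=\nu'$. We call the limits of the two spindles the \emph{middle arcs}. They have lengths $\kappa-\nu-\nu'$ and $\lambda-\nu-\nu'$.

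If $\nu=0$, the quadrilateral $pqp'q'$ has four unit sides. Then $D^2+D'^2\le4$, with equality only for a parallelogram. So it is a square, both middle arcs are semicircles of radius $1/\sqrt2$, and $\kappa=\lambda$.

Now let $\nu>0$. For $i<n$, the two faces on the leg $x_{i+1}y_{n-i}$ unfold to a parallelogram. Hence $y_{n-i}-x_i$ and $y_{n-i-1}-x_{i+1}$ differ by at most $b$ times the exterior dihedral angle at that leg. By Lemma \ref{turn}, there is a unit vector $e$ with
\[
y(\nu-s)=x(s)+e,\qquad 0\le s\le\nu.
\]
Also $(x_{i+1}-x_i)\cdot(y_{n-i}-x_i)=\frac12b^2$, so $x[0,\nu]$ lies in a plane perpendicular to $e$. It lies on the unit spheres about $q'$ and $p'-e$ as well. So it is a circular arc of some radius $\rho>0$, whose axis contains $q'$ and $p'$.

Put $c=(x(0)-q')\cdot e$ and $c'=(p'-y(0))\cdot e$. Then
\[
c^2=c'^2=1-\rho^2,\qquad D^2=2+2c,\qquad D'^2=2+2c'.
\]
Hence $c=c'\in[0,1)$ and $D=D'<2$. By \eqref{dir}, $x(s)$ moves in one direction. We give it the azimuth $s/\rho$ about the axis. With $\Omega=\nu/\rho$, we have
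\begin{equation}\label{edges}
|p'q'|=1+2c,\qquad |pq|^2=1+4\rho^2\sin^2\tfrac\Omega2.
\end{equation}
The quadrilateral $q'\,x(\nu)\,q\,p'$ is a convex trapezoid. Again by \eqref{dir}, the curves $x,y$ have no corner at $s=\nu$. So the middle arc of $x$ leaves the plane of this trapezoid perpendicularly, towards increasing azimuth. The middle arc of $y$ leaves azimuth $0$ towards decreasing azimuth.

\subsubsection*{Case $\nu'=0$}

Here $p'q'$ is a limit of legs. So $c=0$, and the limit body has a supporting plane containing $p'q'$. The trapezoid is a square. The middle arc of $x$ is a semicircle from $x(\nu)$ to $p'$, and it covers the azimuths $[\Omega,\Omega+\frac\pi2)$. Likewise the middle arc of $y$ covers $(-\frac\pi2,0]$. So the body has points at all azimuths in an interval longer than $\pi$. This contradicts the existence of the supporting plane.

\subsubsection*{Case $\nu'>0$}

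The preceding discussion applies to the second strip, with the same $c,\rho$ and with $\Omega'=\nu'/\rho$. Thus $|pq|=|p'q'|=1+2c$, and the possibly flat tetrahedron $pp'qq'$ has equal opposite edges. By \eqref{edges},
\[
\sin^2\tfrac\Omega2=\sin^2\tfrac{\Omega'}2=\frac c{1-c}.
\]
So $c\le\frac12$ and $\rho\ge\frac{\sqrt3}2$. Both middle arcs have radius $R=\sqrt{(1-c)/2}\ge\frac12$.

The end $q'$ has $k-n'$ apex angles, so Lemma \ref{types} gives $\kappa-\nu'\le\pi$. Therefore the middle arc of $x$ has length at most $\pi-\rho\Omega$, and $\Omega<2\pi$. Seen along $qq'$, this arc starts opposite to $p'$ and ends opposite to $p$.

If $\Omega>\pi$, the arc starts towards the side of the plane $p'q'q$ containing $p$, and ends on the other side. Its length then exceeds $\pi R>\pi-\rho\Omega$, a contradiction. So $\Omega\le\pi$, and similarly $\Omega'\le\pi$. This gives $\Omega=\Omega'$ and $\nu=\nu'$.

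Finally, the middle arc of $x$ is shorter than a semicircle. For $\Omega<\pi$ this holds because it ends on the side towards which it starts, and for $\Omega=\pi$ it follows from the length bound. So its angle is the dihedral angle of the tetrahedron at $qq'$. By symmetry, the angle of the middle arc of $y$ is the dihedral angle at $pp'$. These two angles are equal, so $\kappa=\lambda$.
\end{proof}

Lemma \ref{sixty} and Propositions \ref{withcycle}, \ref{without} give the five classes of the theorem. Propositions \ref{splitexist}, \ref{hullexist} give the three new families, and Propositions \ref{splitlarge}, \ref{hulllarge} give the final assertion.

\end{document}
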